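\documentclass[11pt]{article}
\usepackage{amsmath}
\newcommand{\mq}{m_{\tilde q}}
\newcommand{\mg}{m_{\tilde g}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\par\medskip\noindent\underline{#1}\par\smallskip\noindent}

\begin{document}
\title{Synergy between the LHC and the ILC:\\ squark and gluino masses without jet energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the combined LHC/ILC determination of sparticle masses, the jet energy scale limits the accuracy for the squarks and the gluino. We show that the jet energies are not needed. Given the two neutralino masses, a sum rule yields the squark and gluino masses from the dilepton momentum, the jet directions and the beam axis, for any production mechanism. At SPS1a the relative error on the squark mass from $N$ decays is asymptotically below $1.09/\sqrt N$, while no unbiased estimator based on these data can guarantee less than $0.866/\sqrt N$. A second sum rule holds inside acceptance cuts and needs no ordering of the leptons. The results are analytic, and exact at tree level for narrow widths.
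\end{abstract}

\section*{Introduction}

A hadron collider reaches high masses and an $e^+e^-$ collider measures precisely. Supersymmetry offers one of the clearest cases for using them together. Squarks and gluinos may be too heavy for the ILC, but their decays at the LHC pass through neutralinos and sleptons which the ILC can weigh. The LHC/LC study group~\cite{report} quantified this gain at the point SPS1a~\cite{sps}. As summarised by Godbole~\cite{godbole}, the ILC input lowers the errors on the $\tilde q_L$, $\tilde b_1$ and $\tilde g$ masses from $8.7$, $7.5$ and $8.0$ GeV to $4.9$, $5.7$ and $6.5$ GeV. The error on the $\tilde\chi_2^0$ mass falls much further, to $0.08$ GeV. Ref.~\cite{godbole} attributes the remaining errors to the measurement of jets, and names this as the part of the analysis to improve.

Many methods of mass measurement are now available~\cite{reviews}. Edges~\cite{gmo1,gmo2}, mass relations~\cite{knp}, phase space boundaries~\cite{boundary} and energy peaks~\cite{peak} all use the jet energy when applied to a squark. Better calibration~\cite{atlas} reduces the resulting error but does not remove it. For the top quark the jet scale can be fitted along with the mass~\cite{insitu}, given a parametrisation of the detector response. Rates~\cite{rates} and lepton $p_T$ spectra~\cite{cdf} carry mass information too, but require a model of the production.

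The closest earlier work is that of Kawabata, Shimizu, Sumino and Yokoya~\cite{kssy}. Their weighted averages of the lepton energy use no jets and do not depend on the velocity of the parent. We shall see, however, that no observable made of the leptons alone can do this for the squark in the standard cascade.

In this paper we show that adding the {\it direction} of the jet is enough. We obtain the squark and gluino masses with no assumption on the production or on the jet energy response, bound the error from above and below, and then treat cuts. To our knowledge no earlier method for this cascade is free of both the jet energy and the production model.

\section*{LHC/ILC interplay}

We first fix what each machine is asked to supply. The cascade is
\begin{equation}
\tilde q(p)\to q\,\tilde\chi_2^0(P),\qquad
\tilde\chi_2^0\to l(l_1)\,\tilde l,\qquad
\tilde l\to l(l_2)\,\tilde\chi_1^0 ,
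\label{chain}
\end{equation}
possibly preceded by $\tilde g\to\bar q\,\tilde q$. The ILC, helped by the dilepton edge, gives the neutralino masses $m_1,m_2$ and the slepton mass $m_{\tilde l}$. The LHC gives the lepton momenta and a null vector $n$, of arbitrary normalisation, along the quark. We write
\begin{equation}
Q=l_1+l_2,\qquad s=Q^2,\qquad \Delta=\mq^2-m_2^2 .
\end{equation}
The quark momentum is then $\Delta\,n/(2n\cdot P)$. The distribution of $p$, which we call the production, is arbitrary and unknown.

We work at tree level with narrow widths and massless quarks and leptons. Lepton momenta and quark directions are taken to be measured exactly. Until we come to cuts, all decays are counted and the jets are correctly assigned.

Each decay is isotropic in the rest frame of the decaying particle, whatever happened before it. For the squark and slepton this holds because they are scalars. For the Majorana fermions $\tilde\chi_2^0$ and $\tilde g$ it holds after adding the two charge conjugate channels, which have equal rates and opposite spin asymmetries~\cite{spin}. All our observables are blind to the charges.

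The four-velocity therefore moves down the chain in isotropic steps. The rapidity $R$ of $\tilde\chi_2^0$ in the squark frame, and the rapidity $r$ of the dilepton in the $\tilde\chi_2^0$ frame, are given by
\begin{equation}
R=\ln\frac{\mq}{m_2},\qquad \cosh r=\frac{m_2^2-m_1^2+s}{2m_2\sqrt s}.
\label{rap}
\end{equation}
Let a step of rapidity $x$ take the four-velocity $U$ to $U'$, and let $w$ be a null vector fixed before the step. Then $w\cdot U'/w\cdot U=\cosh x-\sinh x\cos\theta$ is uniform on $[e^{-x},e^x]$. Its logarithm has mean and variance
\begin{equation}
\varphi(x)=x\coth x-1,\qquad v(x)=1-\frac{x^2}{\sinh^2x}.
\label{step}
\end{equation}

\subsection*{Supersymmetry: the limits of the usual observables}

\head{Invariant masses}
{\it If jet energies are measured too high by a factor $1+\delta_J$, the joint distribution of the invariant masses in (\ref{chain}) depends on $\mq$ and $\delta_J$ only through $(1+\delta_J)\Delta$.}

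Indeed, in the $\tilde\chi_2^0$ frame the measured jet has the fixed energy $(1+\delta_J)\Delta/2m_2$, and the leptons have a rotation invariant distribution which does not involve $\mq$. Every method based on these invariants thus has the error
\begin{equation}
\delta\mq=\frac{\Delta}{2\mq}\,\delta_J ,
\label{floor}
\end{equation}
however large the sample. For $\tilde q_L$ at SPS1a and $\delta_J=1\%$ this is $2.4$ GeV, about half the figure quoted in~\cite{godbole}. We shall compare with both.

\head{Leptons alone}
{\it For any two squark masses there are productions which give identical distributions of the lepton momenta.}

Two successive steps $R_a,R_b$ give an isotropic step whose rapidity $x$ obeys $\cosh x=\cosh R_a\cosh R_b+\sinh R_a\sinh R_b\cos\theta$, with $\cos\theta$ uniform. This is symmetric in $a$ and $b$, so the steps commute. Start from any distribution of four-velocities. Produce the squark of mass $m_2e^{R_a}$ one step $R_b$ away from it, and the squark of mass $m_2e^{R_b}$ one step $R_a$ away. The distribution of $P$, and so of the leptons, is the same in both cases.

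\subsection*{Sparticle masses from jet directions}

Both obstacles are avoided by using the jet direction together with the beam direction. For $k_\pm=(1,0,0,\pm1)$ define
\begin{equation}
M_\pm^2=\frac{2\,(n\cdot Q)(k_\pm\cdot Q)}{n\cdot k_\pm}.
\label{M}
\end{equation}
The normalisation of $n$ cancels. This is the squared transverse mass of the dilepton relative to the jet and one beam, a type of variable familiar from dipole showers~\cite{dipole}. We combine the two beams into
\begin{equation}
Y=\ln\frac{M_+M_-}{s}
=\ln\frac{2m_T\,[\,m_T\cosh(y_Q-\eta_j)-Q_T\cos(\phi_Q-\phi_j)\,]}{s},
\label{Y}
\end{equation}
where $m_T^2=s+Q_T^2$. Only the pseudorapidity $\eta_j$ and azimuth $\phi_j$ of the jet appear.

\head{Squark mass measurement}
{\it The joint distribution of $M_+^2$ and $s$ is the same for every production, and so is that of $M_-^2$ and $s$. At each value of $s$,}
\begin{equation}
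\av{Y}_s=g(R)+2\varphi(r),\qquad g(R)=R\,(1+\coth R),
\label{sum}
\end{equation}
{\it and}
\begin{equation}
{\rm Var}_s\,Y\le V(R)+4v(r),\qquad
V(R)=-\frac{2\,{\rm Li}_2(1-e^{2R})}{1-e^{-2R}}-g(R)^2\le\frac{\pi^2}{3}.
\label{var}
\end{equation}

To prove this, let $k$ be either beam and fix $p$. The expression (\ref{M}) is Lorentz invariant and does not depend on the normalisation of $k$. We may evaluate it in the squark frame, with axes chosen so that $k=(1,0,0,1)$. Since the decay is isotropic, no dependence on $p$ is left. This proves the first statement.

With hats denoting four-velocities, we now factorise
\begin{equation}
\frac{M^2}{s}=e^{W}\;\frac{n\cdot\hat Q}{n\cdot\hat P}\;\frac{k\cdot\hat Q}{k\cdot\hat P},
\qquad e^W=\frac{2(n\cdot\hat P)(k\cdot\hat P)}{n\cdot k}.
\label{fact}
\end{equation}
Let $\theta$ be the angle between the quark and $k$ in the squark frame, so that $t=(1-\cos\theta)/2$ is uniform on $[0,1]$. Taking $n$ equal to the quark momentum, we have $2n\cdot P=\Delta$, $n\cdot k=t\Delta/\mq$ and $k\cdot P=\mq-t\Delta/\mq$. Hence
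\begin{equation}
e^W=1+\Lambda\,\frac{1-t}{t},\qquad \Lambda=e^{2R}.
\label{W}
\end{equation}
For $x\ge0$ the probability that $W>x$ is $\Lambda/(e^x+\Lambda-1)$. Integrating it against $dx$ and $2x\,dx$ gives
\[
\av W=\frac{\Lambda\ln\Lambda}{\Lambda-1}=g(R),\qquad
\av{W^2}=-\frac{2\Lambda}{\Lambda-1}\,{\rm Li}_2(1-\Lambda).
\]
So $W$ has variance $V(R)$. As a function of $\ln[(1-t)/t]$, whose variance is $\pi^2/3$, $W$ has slope between 0 and 1. This gives $V\le\pi^2/3$.

Given $p$, $P$ and $s$, the logarithm of each of the last two factors in (\ref{fact}) has mean $\varphi(r)$ and variance $v(r)$, by (\ref{step}). At fixed $s$ their sum is therefore uncorrelated with $W$, and has variance at most $4v(r)$. This proves (\ref{sum}) and (\ref{var}) for $\ln(M_+^2/s)$ and for $\ln(M_-^2/s)$. Their average $Y$ has the same mean, and its variance is no larger by the Schwarz inequality. This completes the proof.

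The slepton mass has not been used, and any cut on $s$ is harmless. The function $g=1+R+\varphi(R)$ rises from 1 to infinity with $g'\ge1$, so (\ref{sum}) has a single solution. From $N$ independent decays we take
\begin{equation}
\mq^{\rm est}=m_2\exp\Big\{g^{-1}\Big(\frac1N\sum_{i=1}^N\,[\,Y_i-2\varphi(r_i)\,]\Big)\Big\},
\label{est}
\end{equation}
setting $g^{-1}=0$ if its argument is below 1. Each term of the sum has mean $g(R)$. For large $N$ it follows that
\begin{equation}
\frac{\delta\mq}{\mq}\le\frac{c_{\tilde q}}{\sqrt N},\qquad
c_{\tilde q}=\frac{\sqrt{V(R)+4\av{v(r)}}}{g'(R)} .
\label{err}
\end{equation}
Moreover $v\le1$, and the slope of $g^{-1}$ never exceeds 1. {\it The root mean square error on $\ln\mq$ is thus at most $\sqrt{(\pi^2/3+4)/N}\simeq2.7/\sqrt N$ for every $N$, every spectrum and every production.}

\head{Gluino mass measurement}
Let $n'$ point along the quark from the gluino decay, let $Y'$ be (\ref{Y}) with $n'$ in place of $n$, and put $R'=\ln(\mg/\mq)$. {\it For every gluino production,}
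\begin{equation}
\av{Y'}_s=g(R')+2\varphi(R)+2\varphi(r),\qquad
{\rm Var}_s\,Y'\le V(R')+4v(R)+4v(r).
\label{glu}
\end{equation}

Here (\ref{fact}) is replaced by
\[
\frac{M'^2}{s}=\frac{2(n'\cdot\hat p)(k\cdot\hat p)}{n'\cdot k}
\prod_{w=n',k}\frac{w\cdot\hat P}{w\cdot\hat p}\;
\prod_{w=n',k}\frac{w\cdot\hat Q}{w\cdot\hat P}.
\]
The first factor is (\ref{W}) with $R'$ for $R$, and (\ref{step}) applies to the two products. At fixed $s$, the mean of the logarithm of each product does not depend on the earlier decays. The three logarithms are therefore uncorrelated, and (\ref{glu}) follows.

Equations (\ref{sum}) and (\ref{glu}) fix $R$, then $R'$, and so $\mg=m_2e^{R+R'}$. We linearise them and add the two standard deviations, which covers any correlation. For large $N$ this gives $\delta\mg/\mg\le c_{\tilde g}/\sqrt N$, with
\begin{equation}
c_{\tilde g}=\frac{\sqrt{V(R')+4v(R)+4\av{v(r)}}}{g'(R')}
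+\Big|1-\frac{2\varphi'(R)}{g'(R')}\Big|\,c_{\tilde q}.
\label{errg}
\end{equation}

\head{The best possible accuracy}
{\it For every $\epsilon>0$ there is a production for which one decay carries Fisher information less than $4/3+\epsilon$ on $\ln\mq$, even if $P$ is observed in addition to $n$, $l_1$ and $l_2$.} By the Cram\'er--Rao inequality, no unbiased estimator based on these data can then guarantee an error below $\sqrt{3/4N}\simeq0.866/\sqrt N$ for all productions.

The proof uses light-front kinematics~\cite{ks}. It spreads the production widely over a symmetry group, as in the Hunt--Stein argument of statistics~\cite{lr}. Given $P$, the leptons carry no information on $\mq$ and can be dropped. For any vector $w$ put $w^+=k_+\cdot w$ and $\zeta_w=w_T/w^+$, and define the two-vector $\kappa=P^+(\zeta_P-\zeta_n)$. Then $e^W=1+|\kappa|^2/m_2^2$, and (\ref{W}) gives $t=\mq^2/(|\kappa|^2+\mq^2)$.

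The vector $\kappa$ is unchanged by boosts along the beam and by the Lorentz transformations $w_T\to w_T+c\,w^+$ at fixed $w^+$. Together these bring any $p$ to rest. So $\kappa$ is independent of $p$, with density $\mq^2/[\pi(|\kappa|^2+\mq^2)^2]$. The derivative of the logarithm of this density with respect to $\ln\mq$ is $2(1-2t)$, which has variance $4/3$.

The remaining data are $\ln P^+$ and $\zeta_P$. Momentum conservation gives
\[
\ln p^+=\ln P^++\ln\frac{|\kappa|^2+\mq^2}{|\kappa|^2+m_2^2},\qquad
\zeta_p=\zeta_P-\frac{\Delta\,\kappa}{(|\kappa|^2+\mq^2)P^+}.
\]
At fixed $\kappa$ this map has unit Jacobian. At fixed data, the derivatives of its two components with respect to $\ln\mq$ are bounded by $2$ and $\mq/p^+$. Choose $\ln p^+$ and $\zeta_p$ to be independent Gaussians of widths $\sigma_1$ and $\sigma_2$. The scores of $\kappa$, $\ln p^+$ and $\zeta_p$ are uncorrelated, since each has zero mean given the preceding variables. The information is therefore at most
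\[
\frac43+\frac4{\sigma_1^2}+\frac{\mq^2\av{(p^+)^{-2}}}{\sigma_2^2}.
\]
Choosing $\sigma_1$ large, and then $\sigma_2$ large, proves the claim. These productions involve very large boosts, so the bound concerns methods which assume nothing about the production.

\head{Errors on the masses at SPS1a: LHC/ILC synergy}
SPS1a is now excluded, and we use it only to compare with~\cite{godbole}. The relative statistical errors depend on mass ratios alone, so they also apply to a spectrum scaled upwards.

The masses~\cite{gmo1} are $m_1=96.1$, $m_{\tilde l}=143.0$, $m_2=176.8$, $m_{\tilde b_1}=491.9$ and $\mg=595.2$ GeV. For $\tilde q_L$ we take $540$ GeV, between $\tilde u_L$ and $\tilde d_L$; for a mixture, (\ref{sum}) measures the average of $g(R)$. The distribution of $s$ is flat up to $(77.0\ {\rm GeV})^2$, and one-dimensional integration gives
\[
\av{v(r)}=0.239,\qquad
\frac{\partial\av{\varphi(r)}}{\partial m_1}=-0.0059\ {\rm GeV}^{-1},\qquad
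\frac{\partial\av{\varphi(r)}}{\partial m_2}=0.0065\ {\rm GeV}^{-1},
\]
the derivatives being taken at fixed data. The pair $(V,g')$ is $(2.20,1.640)$ for $\tilde q_L$, $(2.11,1.599)$ for $\tilde b_1$ and $(1.20,1.126)$ for $\tilde g\to\tilde b_1$. For $\tilde b_1$ we also need $v(R)=0.287$. Equations (\ref{err}) and (\ref{errg}) then give
\[
c_{\tilde q_L}=1.08,\qquad c_{\tilde b_1}=1.09,\qquad c_{\tilde g}=1.68 .
\]
The first of these is only a factor $1.25$ above the lower limit.

For the inputs we take $\delta m_1=0.05$ GeV and $\delta m_2=0.08$ GeV from~\cite{godbole}, and a lepton energy scale error of $0.1\%$. The lepton scale cancels in $Y$ and enters only through $r$. The three contributions are $(0.19,0.10,0.39)$ GeV for $\tilde q_L$, $(0.18,0.10,0.36)$ GeV for $\tilde b_1$ and $(0.30,0.26,0.60)$ GeV for $\tilde g$. We add them linearly, and combine the sum in quadrature with the statistical error.

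\begin{table}[ht]
\centering
\begin{tabular}{cccccc}
\hline\hline
 & LHC+LC & \multicolumn{3}{c}{Jet directions, $N=10^5$} & \\
 & Ref.~\cite{godbole} & statistics & inputs & total & $N_0$\\
\hline
$\delta m_{\tilde q_L}$ & 4.9 & 1.9 & 0.7 & 2.0 & $1.5\times10^4$\\
$\delta m_{\tilde b_1}$ & 5.7 & 1.7 & 0.6 & 1.8 & $0.9\times10^4$\\
$\delta m_{\tilde g}$ & 6.5 & 3.2 & 1.2 & 3.4 & $2.5\times10^4$\\
\hline
\end{tabular}
\caption{Errors in GeV. $N_0$ is the number of decays at which our total equals the entry of~\cite{godbole}. That entry rests on a detector simulation, whereas ours are parton level values without cuts or backgrounds.}
\end{table}

With the rates of~\cite{gmo1,gmo2,knp}, $300\ {\rm fb}^{-1}$ contains about $3.7\times10^5$ $\tilde q_L$ chains and $8\times10^4$ gluino chains through $\tilde b_1$, before cuts and $b$ tagging. The whole $\tilde q_L$ sample would give a total error of $1.2$ GeV. Already at $N=10^5$ the error is below the $2.4$ GeV which limits every invariant mass method for this chain at $\delta_J=1\%$. For any other jet scale error, the statistical error falls below (\ref{floor}) once $N$ exceeds about $(2.4/\delta_J)^2$.

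\section*{Cuts and detector acceptance}

Cuts in the laboratory bias (\ref{sum}), and correcting for them by simulation brings back some dependence on the production. We now show that this can be avoided as well. The price is that $m_{\tilde l}$ is needed and the weights are less simple. The tool is integration by parts under an average, known in statistics through Stein's identity~\cite{stein}.

\head{A sum rule inside the acceptance}
Parametrise the jet direction by $n=(1+|z|^2,2z_1,2z_2,1-|z|^2)$. Write $\partial=\partial/\partial z_1$ and $\dot n=\partial n$. The map
\[
\Omega w=2(n\cdot w)\,\dot n-2(\dot n\cdot w)\,n
\]
is an infinitesimal Lorentz transformation with $\Omega n=0$. With $\partial_i=\partial/\partial l_i$, define
\begin{gather*}
L=(\Omega l_1)\cdot\partial_1+(\Omega l_2)\cdot\partial_2,\qquad
K=l_1\cdot\partial_1-l_2\cdot\partial_2,\\
a=m_2^2-m_{\tilde l}^2,\qquad b=m_{\tilde l}^2-m_1^2+s,\qquad \lambda=b/a .
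\end{gather*}
The operator $\lambda^K$ acts as $(\lambda^Kh)(l_1,l_2)=h(\lambda l_1,l_2/\lambda)$. The part of $n$ orthogonal to both leptons is $n_\perp=n-(2n\cdot l_2/s)\,l_1-(2n\cdot l_1/s)\,l_2$. Put
\begin{gather*}
X_+=b\Big[-n_\perp\cdot\partial_2+\frac{2n\cdot l_1}{s}(K+2)\Big],\qquad
X_-=a\Big[\,n_\perp\cdot\partial_1+\frac{2n\cdot l_2}{s}(K-2)\Big],\\
Z_{\pm2}=X_\pm X_\pm(K\mp1),\qquad Z_0=X_-X_+(K-1)+X_+X_-(K+1),\\
S=K(K^2-1),\qquad T=\prod_{i=0,\pm2}(1+\lambda^{K+i}),
\end{gather*}
and let $T_j$ be $T$ with the factor $i=j$ left out. None of these operators involves $\mq$.

Let $\chi(z,l_1,l_2)$ be smooth, with compact support strictly between $s=0$ and the dilepton edge. It may also depend on the rest of the event, $\xi$, provided it and its derivatives stay bounded. Form the two observables
\begin{equation}
{\cal A}=\sum_{j=0,\pm2}Z_jT_j\,\partial\chi+(l_1\leftrightarrow l_2),\qquad
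{\cal B}=L\,S\,T_0\,\chi+(l_1\leftrightarrow l_2).
\label{AB}
\end{equation}
They are bounded, and one need not know which lepton came first to evaluate them. {\it For every production and every such $\chi$,}
\begin{equation}
\av{{\cal A}}=(\mq^2-m_2^2)\,\av{{\cal B}} .
\label{local}
\end{equation}

To apply this, take an open region of $(z,l_1,l_2,\xi)$ which is symmetric in the leptons. In it the jet must be correctly identified, and events must be recorded with a known efficiency $\varepsilon(z,l_1,l_2,\xi)$ bounded away from zero. Choose $\chi$ so that $\chi$, $\lambda^K\chi$ and $\lambda^{2K}\chi$ are supported in this region. At SPS1a $\lambda$ lies between $1.04$ and $1.59$, so the required rescalings are moderate. Then ${\cal A}$ and ${\cal B}$ vanish outside the region. If $\av{{\cal B}}\ne0$, the ratio $\sum({\cal A}/\varepsilon)/\sum({\cal B}/\varepsilon)$ over recorded events tends to $\Delta$, with an error of order $N^{-1/2}$ by the central limit theorem.

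Cuts on lepton momenta, on rapidities and on angular separations are of this kind. So is the demand that every other jet have $m_{jll}$ well above the edge, which identifies the right jet unless its energy is grossly mismeasured. A jet threshold is handled by staying on the efficiency plateau. Since $n\cdot\hat P\le e^r\,n\cdot\hat Q$, the quark energy is at least $\Delta\sqrt s\,e^{-r}n^0/(2m_2\,n\cdot Q)$, so a rough lower limit on $\Delta$ suffices to choose the region. A missing energy cut is covered only where it is certain to be passed.

We prove (\ref{local}) in three steps, and then examine $\av{{\cal B}}$.

\head{The squark decay}
Fix $p$ and $\xi$, and put $u=2n\cdot p=2n\cdot P$. By isotropy and the aberration formula, $z$ is distributed as $d^2z/u^2$ up to a constant. From $P=p-\Delta n/u$ we get
\[
\frac{dP}{dz_1}=-\frac{\Delta}{u^2}\,\Omega p=-\frac{\Delta}{u^2}\,\Omega P .
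\]
For a test function $h(z,l_1,l_2)$, let $\bar h(z,P)$ be its average over the $\tilde\chi_2^0$ decay. Lorentz invariance of that decay gives $(\Omega P)\cdot\partial\bar h/\partial P=\overline{Lh}$. The total $z_1$ derivative of $\bar h(z,P(z))$ is thus $\overline{\partial h}-(\Delta/u^2)\overline{Lh}$. Its integral over $d^2z$ vanishes, which says that
\begin{equation}
\av{u^2\,\partial h}=\Delta\,\av{Lh}.
\label{master}
\end{equation}
Only the factor $u^2$ and the order of the leptons are still unobserved.

\head{Removing the neutralino momentum}
Fix $P$ and $z$. With respect to $d^3l_1\,d^3l_2/(l_1^0l_2^0)$, the leptons have a density proportional to
\[
\rho=\delta_a\delta_b,\qquad \delta_a=\delta(2P\cdot l_1-a),\quad \delta_b=\delta(2P\cdot l_2-b).
\]
The vector fields $K$, $n_\perp\cdot\partial_1$ and $n_\perp\cdot\partial_2$ preserve both light cones and $s$. Their divergences are $0$, $-4n\cdot l_2/s$ and $-4n\cdot l_1/s$. To see the second, use light-front coordinates for $l_1$ with $l_1^+=l_1\cdot l_2$. The field keeps $l_1^+$ fixed and moves the two transverse components by a constant minus $(2n\cdot l_2/s)$ times themselves. The third follows by symmetry.

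Using $x\delta'(x-a)=a\delta'(x-a)-\delta(x-a)$ and $Kn_\perp=0$, we find
\[
K\rho=a\,\delta_a'\delta_b-b\,\delta_a\delta_b',\qquad
(a\,n_\perp\cdot\partial_1-b\,n_\perp\cdot\partial_2)\,\rho=K(2n_\perp\cdot P\,\rho).
\]
Multiply the second equation by $h$ and integrate by parts. On the support of $\rho$ we have $u=2n_\perp\cdot P+(2a\,n\cdot l_2+2b\,n\cdot l_1)/s$, and the result is
\begin{equation}
u\,\overline{Kh}=\overline{(X_++X_-)h}.
\label{elim}
\end{equation}
The operators $X_\pm$ are homogeneous under the scaling generated by $K$, with $KX_\pm=X_\pm(K\pm1)$. Hence
\[
(X_++X_-)(K^2-1)=K\,[X_+(K-1)+X_-(K+1)],
\]
and (\ref{elim}) can be applied a second time:
\begin{equation}
u^2\,\overline{Sh}=\overline{(Z_2+Z_0+Z_{-2})h}.
\label{elim2}
\end{equation}
Put $h=ST\chi$ in (\ref{master}). As $\partial$ commutes with $S$ and $T$, (\ref{elim2}) gives
\begin{equation}
\sum_j\av{Z_jT\,\partial\chi}=\Delta\,\av{LST\chi}.
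\label{ordered}
\end{equation}

\head{Removing the order of the leptons}
The map $(l_1,l_2)\to(\lambda l_1,l_2/\lambda)$ preserves $s$ and the measure, and it exchanges $a$ and $b$ in the distribution $\rho$. Exchanging the leptons does the same. For any $h$, therefore,
\[
\av{h+(l_1\leftrightarrow l_2)}=\av{(1+\lambda^K)h}.
\]
All our operators commute with functions of $s$, such as $\lambda$. Homogeneity then gives $(1+\lambda^K)Z_j=Z_j(1+\lambda^{K+j})$, while $L$ and $S$ commute with $\lambda^K$. In each term of (\ref{AB}) the symmetrisation thus restores the missing factor of $T$. We obtain $\av{{\cal A}}=\sum_j\av{Z_jT\partial\chi}$ and $\av{{\cal B}}=\av{LST\chi}$, and (\ref{ordered}) becomes (\ref{local}).

\head{The denominator}
{\it For every production there is a $\chi$ with $\av{{\cal B}}\neq0$. If $p$ has a real analytic density, $\chi$ can be chosen inside any given open set of allowed $(z,l_1,l_2)$.}

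At fixed $z$, use light-front coordinates with $l_i^+=n\cdot l_i$. Then $K$ translates $\frac12\ln(l_1^+/l_2^+)$, and $L$ translates one component of $\zeta_{l_1}+\zeta_{l_2}$. Both leave fixed the other component, $\zeta_{l_1}-\zeta_{l_2}$ and $l_1^+l_2^+$. Suppose $\av{LST\chi}=0$ for all $\chi$, and Fourier transform the distribution of events in the two translated coordinates. The transform is continuous, and its product with the symbol of $LST$ vanishes. That symbol is nonzero on a dense set. So the distribution itself vanishes, which is impossible.

If $p$ has an analytic density $f$, the density of $(z,l_1,l_2)$ is proportional to the integral of $f(P+\Delta n/u)/(su^2)$ over the azimuth of the circle of allowed $P$. It is analytic on the connected region between $s=0$ and the edge. If the adjoint of $LST$ annihilates it on an open set, it does so everywhere, and this has just been excluded. In an experiment $\av{{\cal B}}$ is measured, so the condition can be checked directly.

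\head{The gluino}
Let $\partial'$ and $L'$ be defined from $n'$, with $L'$ acting on $n$ as well as on the leptons. Apply (\ref{master}) to the gluino decay with the test function $u^2h$, where $h$ has degree $-2$ in $n$. Since $2n'\cdot p=2n'\cdot P+2\Delta\,n\cdot n'/u$, we get
\[
\av{[\,(2n'\cdot P)\,u+2\Delta\,n\cdot n'\,]^2\,\partial'h}=(\mg^2-\mq^2)\,\av{u^2L'h}.
\]
Both sides are polynomial in $u$ and $2n'\cdot P$, and (\ref{elim}) holds equally with $n'$ for $n$. These factors can be removed one at a time. Each stage leaves a finite sum of operators $O_j$ with $KO_j=O_j(K+j)$, and
\[
\sum_jO_j\prod_iF(K+i)=F(K)\sum_jO_j\prod_{i\ne j}F(K+i).
\]
We therefore include the factor $\prod_iF(K+i)$ in $h$. The choice $F(K)=K$ permits the next use of (\ref{elim}), and a final choice $F(K)=1+\lambda^K$ removes the lepton order. With $\Delta$ known, $\mg^2-\mq^2$ is again a ratio of averages inside the acceptance, whenever the measured denominator is nonzero.

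\section*{Conclusions}

At the order considered, the jet energy scale is not an irreducible limit on the combined LHC/ILC determination of squark and gluino masses. With the neutralino masses as input, (\ref{sum}) and (\ref{glu}) give both from the leptons and the jet directions, for any production. At SPS1a the guaranteed error on the $\tilde q_L$ mass is within a factor $1.25$ of the lower limit for these data. It drops below the value in~\cite{godbole} at about $1.5\times10^4$ decays. Equation (\ref{local}) shows that acceptance cuts need not bring back the dependence on the production.

Two matters remain open. First, we have not evaluated the statistical error of (\ref{local}). Its weights contain fourth derivatives of $\chi$, so it may need many more events than (\ref{est}), and the table does not apply to it. Second, we have not included QCD radiation, finite widths, the angular resolution of jets or backgrounds. Both sum rules are linear in the event sample, so the usual different-flavour subtraction applies to them, but neutralinos from other sources survive it. These effects must be studied before the table can be read as an experimental projection.

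\begin{thebibliography}{99}
\bibitem{report} G.~Weiglein et al. (LHC/LC Study Group), Phys. Rept. 426 (2006) 47, hep-ph/0410364.
\bibitem{sps} B.~C.~Allanach et al., hep-ph/0202233.
\bibitem{godbole} R.~M.~Godbole, {\it Synergy between the LHC and the ILC}, hep-ph/0501256.
\bibitem{reviews} A.~J.~Barr and C.~G.~Lester, arXiv:1004.2732; R.~Franceschini et al., arXiv:2206.13431.
\bibitem{gmo1} B.~K.~Gjelsten, D.~J.~Miller and P.~Osland, hep-ph/0410303.
\bibitem{gmo2} B.~K.~Gjelsten, D.~J.~Miller and P.~Osland, hep-ph/0501033.
\bibitem{knp} K.~Kawagoe, M.~M.~Nojiri and G.~Polesello, hep-ph/0410160.
\bibitem{boundary} P.~Agrawal, C.~Kilic, C.~White and J.-H.~Yu, arXiv:1308.6560.
\bibitem{peak} K.~Agashe, R.~Franceschini and D.~Kim, arXiv:1209.0772 and arXiv:1309.4776.
\bibitem{atlas} ATLAS Collaboration, arXiv:2407.15627.
\bibitem{insitu} F.~Fiedler, arXiv:0706.1640; CMS Collaboration, arXiv:1704.06142.
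\bibitem{rates} H.~K.~Dreiner, M.~Kr\"amer, J.~M.~Lindert and B.~O'Leary, arXiv:1003.2648.
\bibitem{cdf} CDF Collaboration, Phys. Lett. B698 (2011) 371.
\bibitem{kssy} S.~Kawabata, Y.~Shimizu, Y.~Sumino and H.~Yokoya, arXiv:1107.4460 and arXiv:1405.2395.
\bibitem{spin} P.~Richardson, hep-ph/0110108; A.~J.~Barr, hep-ph/0405052.
\bibitem{dipole} G.~Gustafson and U.~Pettersson, Nucl. Phys. B306 (1988) 746.
\bibitem{ks} J.~B.~Kogut and D.~E.~Soper, Phys. Rev. D1 (1970) 2901.
\bibitem{lr} E.~L.~Lehmann and J.~P.~Romano, {\it Testing Statistical Hypotheses}, 3rd ed., Springer (2005).
\bibitem{stein} C.~M.~Stein, Ann. Statist. 9 (1981) 1135.
\end{thebibliography}
\end{document}
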